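\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autf}{\operatorname{Autf}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Ls}{\equiv^{\mathrm{Ls}}}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\Notind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\mathchardef\nn=12854\hss$\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
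\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\nind{\mathop{\mathpalette\Notind{}}\nolimits}

\title{Generic binarity and treeless NSOP$_3$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the treeless NSOP$_3$ theories. They are exactly the simple theories in which the type of an independent tuple of models over a model is determined by the types of its pairs, and they are also exactly the simple $2$-dependent theories. No higher amalgamation is assumed. It follows that treelessness, NFOP$_2$ and $2$-dependence agree on simple theories. We also answer a question of Kaplan, Ramsey and Simon by constructing an $\aleph_0$-categorical theory in which generic stability independence is neither symmetric nor transitive on the right.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

We determine which NSOP$_3$ theories are treeless. Treelessness is a common generalization of stability and binarity, due to Kaplan, Ramsey and Simon \cite{KRS}. They proved that treeless theories are $2$-dependent, that treeless NSOP$_1$ theories are simple, and, using Mutchnik's theorem that NSOP$_1$ equals NSOP$_2$ \cite{Mut}, that treeless NSOP$_3$ theories with indiscernible triviality are simple. Chernikov has since shown that NSOP$_2$ equals NSOP$_3$ \cite{Ch26}, which removes the triviality hypothesis, and Hanson has improved $2$-dependence to NOP$_2$, and hence NFOP$_2$ \cite{Han}. We strengthen the conclusion of simplicity to a structural statement, and prove the converse. Call a simple theory \emph{generically binary} if, over any model, the type of an independent tuple of models is determined by the types of its pairs. Our main result, Theorem \ref{main}, is that
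\[
\text{treeless and NSOP}_3\iff\text{simple and $2$-dependent}\iff\text{generically binary}.
\]

The closest earlier work is by Chernikov \cite{ChOW,ChMil}. He has announced that, in simple theories satisfying an additional amalgamation hypothesis ($4$-amalgamation, in the case relevant here), $2$-dependence is equivalent to a uniqueness property for independent triples and to several ternary forms of stability. The idea that $2$-dependence should correspond to such a higher form of stationarity is his. One of his conditions was originally also called treelessness; it is now called $\mathcal{C}$-lessness, and its relation to the notion of \cite{KRS} is listed as unknown in \cite{Han}. Our theorem applies to all simple theories, and the only amalgamation used in its proof is the independence theorem. Independent $n$-amalgamation for tuples of models comes out as a consequence, for every $n$.

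Section \ref{sec:gb} collects the facts we need about simple theories and defines generic binarity. The core of the proof is in Section \ref{sec:inv}, which treats an independent triple in a simple $2$-dependent theory when one of its members realizes an invariant type over another. There we adapt two arguments of Shelah \cite[Chapter II]{Sh90}: the transposition argument showing that an unstable theory has the independence property or the strict order property, and induction on local rank. In Section \ref{sec:main} we remove the invariance assumption by changing the base. In Section \ref{sec:treeless} we show that generically binary theories are treeless and deduce the main theorem. This extends the theorem of \cite{KRS} that stable theories are treeless to all simple $2$-dependent theories.

The simplicity theorem of \cite{KRS} rests on the good behavior of GS-independence in treeless theories, and \cite[Question 2.6]{KRS} asks whether this relation is symmetric, or transitive on the right, in every theory. Section \ref{sec:GS}, which can be read on its own, shows that both answers are negative.

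\section{Generically binary theories}\label{sec:gb}

In this section we fix notation, define generic binarity, and record what it says about amalgamation.

\subsection{Lascar types and forking}

We work in a monster model $\MM$ of a complete theory $T$. Sets, tuples and models are small, and tuples may be infinite. When we speak of the type of a set, an enumeration is understood. For a model $M$, an \emph{$M$-model} is a tuple enumerating a model that contains $M$. We write $\ind$ for non-forking independence, and $a\ind^u_Mb$ if $\tp(a/Mb)$ is finitely satisfiable in $M$. Such a type has a global extension finitely satisfiable in $M$, and this extension is $M$-invariant.

Let $\Autf(\MM/E)$ be the group generated by the pointwise stabilizers of the models containing $E$. It is normal in $\Aut(\MM/E)$. We write $a\Ls_Ea'$ if some element of this group sends $a$ to $a'$. Thus $a\equiv_Na'$ implies $a\Ls_Ea'$ whenever $N\supseteq E$ is a model. The next two facts are standard; see \cite{KP} and \cite[Chapter 2]{Wag}.

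\begin{fact}\label{lascar}
Let $T$ be any theory.
\begin{enumerate}
\item Increasing tuples of the same finite length from an infinite $E$-indiscernible sequence have the same Lascar type over $E$.
\item If $\alpha$ is a global $E$-invariant type, $C\supseteq E$, and $a,a'\vDash\alpha|_C$, then $a\ind_EC$ and $a\Ls_Ca'$.
\end{enumerate}
\end{fact}

\begin{fact}\label{simple}
Let $T$ be simple. Then $\ind$ is symmetric, transitive and base monotone, and the following hold over any set $E$.
\begin{enumerate}
\item (Extension) For all $a$ and $B$ there is $a'\Ls_Ea$ with $a'\ind_EB$.
\item (Independence theorem) If $B\ind_EC$, $a\ind_EB$, $a'\ind_EC$ and $a\Ls_Ea'$, then there is $a''\ind_EBC$ with $a''\Ls_{EB}a$ and $a''\Ls_{EC}a'$.
\item If $a\Ls_Ea'$ and $a\ind_Ea'$, then $a,a'$ begin a Morley sequence over $E$, that is, an infinite $E$-indiscernible and $E$-independent sequence.
\item If $I=(c_i)_{i<\omega}$ is a Morley sequence over $E$ and $d\ind_Ec_0$, then there is $d'\equiv_{Ec_0}d$ such that $I$ is $Ed'$-indiscernible and $d'\ind_EI$.
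\end{enumerate}
\end{fact}

A formula $\varphi(x,y,z)$ has the \emph{$2$-independence property} if for every $k<\omega$ there are $(a_i)_{i<k}$, $(b_j)_{j<k}$ and $(c_X)_{X\subseteq k\times k}$ such that $\vDash\varphi(a_i,b_j,c_X)$ exactly when $(i,j)\in X$. The theory is \emph{$2$-dependent} if no formula has this property.

\subsection{Generic binarity}

\begin{defn}\label{def:gb}
The theory $T$ is \emph{generically binary} if it is simple and the following holds for every model $M$ and every $n\geq2$. If $(A_i)_{i<n}$ and $(A'_i)_{i<n}$ are $M$-independent sequences of $M$-models and $A_iA_j\equiv_MA'_iA'_j$ for all $i<j<n$, then $A_0\ldots A_{n-1}\equiv_MA'_0\ldots A'_{n-1}$.
\end{defn}

\begin{rem}
Some closure condition on the $A_i$ is needed. In the random graph, let $c$ be the imaginary coding a pair $\{c_0,c_1\}$ of new vertices with the same type over $M$, and let each of $a,b$ be adjacent to exactly one of $c_0,c_1$. The types of the pairs from $a,b,c$ over $M$ do not say whether it is the same one.
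\end{rem}

\begin{prop}\label{amalg}
Suppose $T$ is generically binary, $M$ is a model and $n\geq3$. For each nonempty $s\subsetneq n$, let $p_s((x_i)_{i\in s})$ be the type over $M$ of an $M$-independent sequence of $M$-models, and suppose $p_s\subseteq p_t$ whenever $s\subseteq t$. Then $\bigcup_sp_s$ has an $M$-independent realization, and all such realizations have the same type over $M$.
\end{prop}

\begin{proof}
Suppose $A_0,\ldots,A_{k-1}$ are independent over $M$ and realize the prescribed types of singletons and pairs. The types $p_{\{i,k\}}(A_i,x_k)$, for $i<k$, are non-forking extensions of $p_{\{k\}}$. By repeated use of the independence theorem they have a common realization $A_k\ind_MA_{<k}$. In this way we obtain an independent sequence $(A_i)_{i<n}$ realizing every $p_{\{i,j\}}$. By generic binarity it realizes every $p_s$, and its type is unique.
\end{proof}

Both here and in Definition \ref{def:gb}, the variables of a face are just those of its vertices. We make no claim about systems in which each face also carries an enumeration of its bounded closure, as in \cite{GKK}.

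\section{Invariant types in simple 2-dependent theories}\label{sec:inv}

Throughout this section $T$ is simple and $2$-dependent. The goal is Proposition \ref{invariant case}. We fix sets $M\subseteq B$ and a global $M$-invariant type $\alpha(x)$. In this section $M$ need not be a model.

\subsection{Admissible sets}

\begin{defn}
A set $C$ is \emph{admissible} if $M\subseteq C$ and $C\ind_MB$. For admissible $C$, put
\[
\Omega(C)=\{a: a\vDash\alpha|_C\text{ and }Ca\text{ is admissible}\}.
\]
\end{defn}

These notions are preserved by $\Aut(\MM/B)$. If $M\subseteq E\subseteq C$ and $C$ is admissible, then so is $E$, and $\Omega(C)\subseteq\Omega(E)$. We will also use the following observation.

\medskip
\noindent$(\dagger)$ If $M\subseteq E\subseteq C$, the sets $C$ and $Ed$ are admissible, and $d\ind_{EB}C$, then $Cd$ is admissible.
\medskip

\noindent Indeed, $d\ind_EB$, so $d\ind_EBC$ by transitivity. Hence $d\ind_CB$, and so $Cd\ind_MB$.

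\begin{lem}\label{extend}
If $C\subseteq C'$ are admissible and $a\in\Omega(C)$, then there is $a'\in\Omega(C')$ with $a'\equiv_{BC}a$.
\end{lem}

\begin{proof}
Let $a^*\vDash\alpha|_{C'}$. By Fact \ref{lascar}, $a^*\Ls_Ca$ and $a^*\ind_CC'$. We also have $a\ind_CB$ and $B\ind_CC'$. The independence theorem gives $a'\ind_CBC'$ with $a'\equiv_{BC}a$ and $a'\equiv_{C'}a^*$. Then $a'\ind_{C'}B$, so $C'a'$ is admissible.
\end{proof}

\begin{lem}\label{move}
Let $C$ be admissible, $M\subseteq E\subseteq C$, $a\in\Omega(C)$, and let $c$ be a tuple from $C$. Suppose $c^*\Ls_{Ea}c$ and $Eac^*$ is admissible. Then there is $v\Ls_{EaB}c^*$ such that $v\ind_EaBC$, the set $Cv$ is admissible, and $a\in\Omega(Cv)$.
\end{lem}

\begin{proof}
Take a Morley sequence $(C_i)_{i<\omega}$ over $E$ with $C_0=C$. After moving it by an automorphism over $C$, we may assume that $a$ realizes $\alpha$ over $\bigcup_iC_i$. By invariance of $\alpha$, the sequence is then $Ea$-indiscernible. Let $v_0$ be the copy of $c$ in $C_1$, so that $v_0\Ls_{Ea}c\Ls_{Ea}c^*$. From $v_0\ind_EC$ and $a\ind_Cv_0$ we get $v_0\ind_ECa$.

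By admissibility, $B\ind_{Ea}C$ and $c^*\ind_{Ea}B$. The independence theorem over $Ea$ gives $v\ind_{Ea}BC$ with $v\Ls_{EaB}c^*$ and $v\equiv_{Ca}v_0$. The last condition implies $a\vDash\alpha|_{Cv}$ and $v\ind_Ea$. Hence $v\ind_EaBC$. In particular $v\ind_{Ca}B$, so $Cva$ is admissible.
\end{proof}

\subsection{Shattered sets and ladders}

Fix a formula $\varphi(x,y,z)$ and a tuple $b$ from $B$. We study $\varphi(x,b,z)$ as a relation between $\Omega(C)$ and the tuples from $C$.

\begin{lem}\label{shatter}
There is $n<\omega$ such that, for any admissible $C$ and any tuples $c_0,\ldots,c_{n-1}$ from $C$, some subset of $n$ is not of the form $\{j<n:{}\vDash\varphi(a,b,c_j)\}$ with $a\in\Omega(C)$.
\end{lem}

\begin{proof}
Suppose not, and let $k<\omega$. Taking $n=2^{k^2}$, we find an admissible $C$, tuples $c_X$ from $C$ for $X\subseteq k\times k$, and $a_{ij}\in\Omega(C)$ for $i,j<k$, such that
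\[
\vDash\varphi(a_{ij},b,c_X)\iff(i,j)\in X.
\]
Let $(b_j)_{j<k}$ be $C$-independent realizations of $\tp(b/C)$, and choose $a'_{ij}$ with $a'_{ij}b_j\equiv_Ca_{ij}b$. Then $a'_{ij}\ind_Cb_j$. All the $a'_{ij}$ realize $\alpha|_C$, so they have the same Lascar type over $C$. For each $i$, repeated use of the independence theorem gives $a_i$ with $a_ib_j\equiv_Ca_{ij}b$ for all $j<k$. Thus $\vDash\varphi(a_i,b_j,c_X)$ exactly when $(i,j)\in X$. As $k$ was arbitrary, this contradicts $2$-dependence.
\end{proof}

\begin{lem}\label{ladder}
There is $n<\omega$ for which one cannot find an admissible $C$, tuples $(c_j)_{j<n}$ from $C$, and $(a_i)_{i<n}$ in $\Omega(C)$ with $\vDash\varphi(a_i,b,c_j)\iff j<i$.
\end{lem}

\begin{proof}
Suppose such configurations exist for all $n$. Using Lemma \ref{extend} to replace the $a_i$ one at a time, we may assume $a_i\in\Omega(Ca_{<i})$. Then $(a_i)_{i<n}$ is $C$-indiscernible and $Ca_{<n}\ind_MB$. Independence from $B$ over $M$ is expressed by a partial type over $B$. So Ramsey's theorem and compactness give a $B$-indiscernible sequence $(a_ic_i)_{i<\omega+\omega}$ such that:
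\begin{enumerate}
\item $\vDash\varphi(a_i,b,c_j)$ if and only if $j<i$;
\item $(a_i)_{i<\omega+\omega}$ is indiscernible over $Mc_{<\omega+\omega}$;
\item the whole sequence is independent from $B$ over $M$.
\end{enumerate}

Put $M'=Ma_{<\omega}c_{<\omega}$, $B'=BM'$ and $d_j=c_{\omega+j}$. Let $\alpha'$ be the limit of the types $\tp(a_i/\MM)$ along a nonprincipal ultrafilter on $\omega$. It is $M'$-invariant. For the rest of the proof, admissibility and $\Omega$ refer to $(M',B',\alpha')$, and we will contradict Lemma \ref{shatter} for these data.

By (2), each $a_{\omega+i}$ realizes $\alpha'$ over $M'd_{<\omega}$. By (3), it belongs to $\Omega(M'd_{<\omega})$. The sequence $(d_j)_{j<\omega}$ is $B'$-indiscernible. It is also $B'$-independent, because $\tp(d_j/B'd_{>j})$ is finitely satisfiable in $M'$.

Fix $n$, and let $F$ be the family of all sets $\{j<n:{}\vDash\varphi(a,b,d_j)\}$ with $a\in\Omega(M'd_{<n})$. By (1), $F$ contains every initial segment of $n$. We show that $F$ is closed under transpositions of adjacent indices. It then contains every subset of $n$, which is the desired contradiction.

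Let $k<n-1$. Write $d=d_k$, $d'=d_{k+1}$, and let $E$ consist of $M'$ and the remaining $d_j$ with $j<n$. Then $d\ind_{EB'}d'$. Stretching the indiscernible sequence shows that $d\Ls_{EB'}d'$, so there is $\sigma\in\Autf(\MM/EB')$ with $\sigma(d)=d'$. Apply the independence theorem over $EB'$ to $\sigma(d')$, which is independent from $d'$, and $\sigma^{-1}(d)$, which is independent from $d$. We obtain $d''\ind_{EB'}dd'$ with
\[
dd'\equiv_{EB'}d'd''\equiv_{EB'}d''d.
\]
By $(\dagger)$, the set $Edd'd''$ is admissible.

Suppose $a\in\Omega(Edd')$ and the truth values of $\varphi(a,b,z)$ on $(d,d')$ are $(\varepsilon,1-\varepsilon)$. By Lemma \ref{extend} we may assume $a\in\Omega(Edd'd'')$. Whatever the value on $d''$ is, the values on one of the pairs $(d',d'')$ and $(d'',d)$ are $(1-\varepsilon,\varepsilon)$. Apply an automorphism over $EB'$ taking that pair to $(d,d')$. The image of $a$ lies in $\Omega(Edd')$ and defines the transposed set.
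\end{proof}

\subsection{A local rank}

We need the usual passage from trees to ladders.

\begin{fact}\cite[Lemma 6.7.9]{Hod}\label{hodges}
For every $n$ there is $h$ with the following property. Let $R\subseteq X\times Y$ be a relation, and suppose there are $x_t\in X$ for $t\in2^h$ and $y_s\in Y$ for $s\in2^{<h}$ such that $R(x_t,y_{t|i})\iff t(i)=1$ for all $t$ and all $i<h$. Then there are $(x'_i)_{i<n}$ in $X$ and $(y'_j)_{j<n}$ in $Y$ with $R(x'_i,y'_j)\iff j<i$.
\end{fact}

\begin{lem}\label{rank}
If $Mcc'$ is admissible, $c\Ls_Bc'$ and $a\in\Omega(Mcc')$, then $c\equiv_{aB}c'$.
\end{lem}

\begin{proof}
We may assume that $c,c'$ are finite. Fix a formula $\varphi(x,z)$ over $B$, and write $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$. Let $E$ be admissible and let $\theta(x)$ be a formula over $EB$. A \emph{tree of height $h$} for $(E,\theta)$ consists of an admissible $C\supseteq E$, tuples $(c_s)_{s\in2^{<h}}$ from $C$, and $(a_t)_{t\in2^h}$ in $\Omega(C)$, such that
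\[
\vDash\theta(a_t)\wedge\bigwedge_{i<h}\varphi^{t(i)}(a_t,c_{t|i})\qquad\text{for all }t\in2^h.
\]
By Lemma \ref{ladder} and Fact \ref{hodges}, the heights of such trees are bounded. Let $R(E,\theta)$ be the largest height, or $-1$ if $\theta$ has no realization in $\Omega(E)$. This rank is invariant under $\Aut(\MM/B)$.

\begin{claim}\label{drop}
If $R(E,\theta)=h\geq0$ and $Ed$ is admissible, then $R(Ed,\theta\wedge\varphi^\varepsilon(x,d))<h$ for some $\varepsilon\in\{0,1\}$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise there are trees of height $h$ for both values of $\varepsilon$, with admissible sets $C_0,C_1\supseteq Ed$. Move the second tree over $EdB$ so that $C_1\ind_{EdB}C_0$. By $(\dagger)$, $C_0C_1$ is admissible. By Lemma \ref{extend}, we may take all the $a_t$ of both trees in $\Omega(C_0C_1)$. Joining the trees with $d$ at the root gives a tree of height $h+1$ for $(E,\theta)$, a contradiction.
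\end{proof}

We now prove the following by induction on $h$. As $\varphi$ is arbitrary, the lemma follows by taking $E=M$ and a trivial $\theta$.

\medskip
\noindent$(*)_h$ If $R(E,\theta)\leq h$, $Ecc'$ is admissible, $c\Ls_{EB}c'$, and $a\in\Omega(Ecc')$ satisfies $\theta$, then $\vDash\varphi(a,c)\leftrightarrow\varphi(a,c')$.
\medskip

The case $h=-1$ is vacuous. Assume $(*)_{h-1}$ and let $R(E,\theta)=h\geq0$.

We may assume $c\ind_{EB}c'$. Indeed, choose $c''\Ls_{EB}c$ with $c''\ind_{EB}cc'$. By $(\dagger)$ and Lemma \ref{extend} we can arrange $a\in\Omega(Ecc'c'')$, and it is enough to compare each of $c,c'$ with $c''$.

By Claim \ref{drop} and invariance, there is $\psi\in\{\varphi,\neg\varphi\}$ such that
\[
R(Ed,\theta\wedge\psi(x,d))<h\qquad\text{for every }d\equiv_{EB}c.
\]
The roles of $c$ and $c'$ are symmetric, so it suffices to assume $\vDash\psi(a,c)$ and prove $\vDash\psi(a,c')$.

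Apply Lemma \ref{move} with $C=Ecc'$ and $c^*=c$. We get $v\equiv_{EaB}c$ with $v\ind_EaBcc'$ and $a\in\Omega(Ecc'v)$. In particular $\vDash\psi(a,v)$. Choose a model $V\supseteq EBv$ with $V\ind_{EB}c$, and choose $\sigma\in\Autf(\MM/EB)$ with $\sigma(c)=c'$. By the independence theorem, followed by extension over $EBcc'$, there is $U$ with
\[
U\Ls_{EBc}V,\qquad U\Ls_{EBc'}\sigma(V),\qquad U\ind_{EB}cc'v.
\]
Let $u$ be the subtuple of $U$ corresponding to $v$. Then $cU\equiv_{EB}cV\equiv_{EB}c'U$, and $U$ is a model containing $EBu$. Therefore
\[
v\Ls_{EBc}u\qquad\text{and}\qquad c\Ls_{EBu}c'.
\]
Since $u\equiv_{EB}c$, the set $Eu$ is admissible, and so is $Ecc'vu$ by $(\dagger)$. By Lemma \ref{extend}, without changing $\tp(a/EBcc'v)$, we may assume $a\in\Omega(Ecc'vu)$.

Now we use $(*)_{h-1}$ twice. For $(Ec,\theta\wedge\psi(x,c))$ and the pair $v,u$, it gives $\vDash\psi(a,u)$. Then, for $(Eu,\theta\wedge\psi(x,u))$ and the pair $c,c'$, it gives $\vDash\psi(a,c')$.
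\end{proof}

\begin{prop}\label{invariant case}
Let $T$ be simple and $2$-dependent, and let $M\subseteq B$ be sets. Suppose that $\tp(a/Mc)$ has a global $M$-invariant extension, that $ac\ind_MB$ and $ac'\ind_MB$, and that $c\Ls_{Ma}c'$ and $c\Ls_Bc'$. Then $c\Ls_{aB}c'$.
\end{prop}

\begin{proof}
Let $\alpha$ be the invariant extension, so that $a\in\Omega(Mc)$. Lemma \ref{move}, with $E=M$, $C=Mc$ and $c^*=c'$, gives $v\Ls_{aB}c'$ with $v\ind_MaBc$ and $a\in\Omega(Mcv)$. As $c\Ls_Bv$ and $c\ind_Bv$, there is a Morley sequence $J$ over $B$ beginning with $c,v$. By $(\dagger)$ and induction, $MJ$ is admissible. By Lemma \ref{extend}, after moving $J$ over $Bcv$, we may assume $a\in\Omega(MJ)$.

Increasing tuples of the same finite length from $J$ have the same Lascar type over $B$. By Lemma \ref{rank} they have the same type over $aB$. So $J$ is $aB$-indiscernible, and $c\Ls_{aB}v\Ls_{aB}c'$.
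\end{proof}

\section{From 2-dependent to generically binary}\label{sec:main}

In this section $T$ is still simple and $2$-dependent, and $M$ is a model. We will reduce the case of an arbitrary independent triple to Proposition \ref{invariant case} by enlarging the base. The difficulty is to control Lascar types over the larger base, and this is the purpose of Lemma \ref{coheir edge}.

\subsection{Finitely satisfiable pairs}

\begin{lem}\label{pairs}
Let $A$ be an $M$-model, $A\ind^u_MC$, and $A'C'\equiv_MAC$. Suppose $D\supseteq M$, $AC\ind_MD$ and $A'C'\ind_MD$. If $A\Ls_DA'$ and $C\Ls_DC'$, then $AC\equiv_DA'C'$.
\end{lem}

\begin{proof}
Applying an element of $\Autf(\MM/D)$ to $A'C'$ preserves the hypotheses, so we may assume $A'=A$. Then $C\Ls_AC'$, since $A$ is a model. Proposition \ref{invariant case} gives $C\equiv_{AD}C'$.
\end{proof}

The next lemma holds in any theory. It is a version for Lascar types of the finite satisfiability argument behind higher amalgamation over models in stable theories \cite{dPKM}; compare the boundary property $B(3)$ of \cite{GKK}.

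\begin{lem}\label{twist}
Let $C_0,C_1$ be $M$-models, $c\ind^u_MC_0C_1$, and $d\equiv_{C_0C_1}d'$. Then there is $d^*\equiv_{C_0C_1c}d$ such that
\[
d^*\Ls_{C_0c}d,\qquad d^*\Ls_{C_1c}d,\qquad d^*\Ls_{C_0C_1}d'.
\]
\end{lem}

\begin{proof}
Choose $\sigma\in\Aut(\MM/C_0C_1)$ with $\sigma(d)=d'$, and a model $N\supseteq C_0C_1d$ with $\sigma(N)=N$. Let $\mathcal U$ be an ultrafilter on the set of tuples from $M$ of the same length as $c$ whose average type over $C_0C_1$ is $\tp(c/C_0C_1)$. Embed the ultrapower $N^{\mathcal U}$ in $\MM$ over $N$. The identity function gives a tuple $c^*$ from $M^{\mathcal U}$ with $c^*\equiv_{C_0C_1}c$. The ultrapower of $\sigma|_N$ extends to some $\tau\in\Aut(\MM)$. Then $\tau(d)=d'$, and $\tau$ fixes pointwise the models $C_0^{\mathcal U}$ and $C_1^{\mathcal U}$, both of which contain $c^*$.

By Fact \ref{lascar}(2) there is $\rho\in\Autf(\MM/C_0C_1)$ with $\rho(c^*)=c$. Put $\tau'=\rho\tau\rho^{-1}$ and $d^*=\tau'(d)$. For $i=0,1$, the map $\tau'$ fixes pointwise the model $\rho(C_i^{\mathcal U})\supseteq C_ic$. This gives all the assertions except the last. For the last, $\tau'\tau^{-1}=\rho\,(\tau\rho^{-1}\tau^{-1})$ belongs to $\Autf(\MM/C_0C_1)$ by normality, and it sends $d'$ to $d^*$.
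\end{proof}

\begin{lem}\label{coheir edge}
Let $A,B,C,C'$ be $M$-models with $A\ind^u_MB$, $C\ind_MAB$ and $C'\ind_MAB$. If $C\equiv_AC'$ and $C\equiv_BC'$, then $C\Ls_{AB}C'$.
\end{lem}

\begin{proof}
Let $I=(C_i)_{i<\omega}$ be a Morley sequence over $M$ of a global coheir of $\tp(C/M)$, with $C_0=C$. By the independence theorem over $M$, we may replace $C'$, keeping its Lascar type over $AB$, so that $C'\equiv_CC_1$ and $C'\ind_MABC$. Moving $I$ over $C$, we may assume $C_1=C'$. Note that $AB\ind_MC_0C_1$.

By Fact \ref{simple}(4), there is $A_1B_1\equiv_{C_0}AB$ such that $I$ is $A_1B_1$-indiscernible and $A_1B_1\ind_MI$. We claim that
\[
A_1\equiv_{C_0C_1}A\qquad\text{and}\qquad B_1\equiv_{C_0C_1}B.
\]
Take $f\in\Aut(\MM/C_0)$ with $f(A_1)=A$. The pairs $C_1C_0$ and $f(C_1)C_0$ have the same type over $M$, and both are independent from $A$ over $M$. Moreover $C_1\equiv_AC_0\equiv_Af(C_1)$. Since $C_1\ind^u_MC_0$ and $A$ is a model, Lemma \ref{pairs} shows that the two pairs have the same type over $A$. Hence $AC_0C_1\equiv AC_0f(C_1)\equiv A_1C_0C_1$. The proof for $B$ is the same.

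Now apply Lemma \ref{twist} with $c=C_2$, once to $A_1,A$ and once to $B_1,B$. We obtain $A^*$ and $B^*$, each independent from $C_0C_1C_2$ over $M$, such that for $i=0,1$,
\[
A^*\Ls_{C_iC_2}A_1,\quad B^*\Ls_{C_iC_2}B_1,\quad A^*\Ls_{C_0C_1}A,\quad B^*\Ls_{C_0C_1}B.
\]
Apply the independence theorem over $M$ to the independent sets $A^*$ and $C_0C_1C_2$. It lets us replace $B^*$, keeping its Lascar type over $C_0C_1C_2$, so that $A^*B^*\equiv_MAB$ and $B^*\ind_MA^*C_0C_1C_2$. Then $A^*B^*\ind_MC_0C_1C_2$, and three applications of Lemma \ref{pairs} give
\[
A^*B^*\equiv_{C_0C_2}A_1B_1,\qquad A^*B^*\equiv_{C_1C_2}A_1B_1,\qquad A^*B^*\equiv_{C_0C_1}AB.
\]
As $I$ is $A_1B_1$-indiscernible, the first two relations imply $C_0\Ls_{A^*B^*}C_2\Ls_{A^*B^*}C_1$. The third then gives $C_0\Ls_{AB}C_1$.
\end{proof}

\subsection{Arbitrary independent pairs}

\begin{thm}\label{stationarity}
Let $T$ be simple and $2$-dependent, let $M$ be a model, and let $A,B\supseteq M$ be sets with $A\ind_MB$. Let $C,C'$ be $M$-models with $C\ind_MAB$ and $C'\ind_MAB$. If $C\Ls_AC'$ and $C\Ls_BC'$, then $C\Ls_{AB}C'$.
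\end{thm}

\begin{proof}
We first reduce to the case where $A$ and $B$ are models. By extension over $AB$, we may assume that $A,B,C,C'$ are independent over $M$. Then $C,C'$ begin a Morley sequence over $B$. Apply Fact \ref{simple}(4) to a model that contains $B$ and is independent from $C$ over $B$. This gives a model $B'\supseteq B$ with $C\equiv_{B'}C'$ and $B'\ind_BCC'$. Moving $B'$ over $BCC'$, we may assume $B'\ind_BACC'$. Then $A,B',C,C'$ are independent over $M$, and we may replace $B$ by $B'$. We enlarge $A$ in the same way.

\begin{claim}
There is an $M$-model $N$ with $N\ind_MABC$, $A\ind^u_NC$ and $N\ind^u_MB$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $(A_i)_{i\leq\omega}$ be a Morley sequence over $C$ with $A_\omega=A$, and let $E=\bigcup_{i<\omega}A_i$. Since $A\ind_MC$, we have $E\ind_MC$ and $A\ind_MEC$. By indiscernibility, $\tp(A/EC)$ is finitely satisfiable in $E$. Let $\alpha$ be a global extension finitely satisfiable in $E$.

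Choose a model $N\supseteq E$ with $N\ind_EC$. Moving it over $EC$, we may assume $A\vDash\alpha|_{NC}$. Then $A\ind^u_NC$. By transitivity, $N\ind_MC$ and $A\ind_MNC$, so $N\ind_MAC$. Finally, $AC\ind_MB$, so the independence theorem amalgamates $\tp(N/AC)$ with a coheir of $\tp(N/M)$ over $B$. Any realization of the resulting non-forking type is as required.
\end{proof}

We have $B\ind_AN$, $C'\ind_AB$ and $C\ind_AN$. The independence theorem over $A$ gives $C''\ind_ABN$ with
\[
C''\Ls_{AB}C'\qquad\text{and}\qquad C''\Ls_{NA}C.
\]
Both $A,B,N,C$ and $A,B,N,C''$ are independent over $M$. Since $C\equiv_NC''$, $C\equiv_BC''$ and $N\ind^u_MB$, Lemma \ref{coheir edge} gives $C\Ls_{NB}C''$.

Now $A\ind^u_NC$, and both $AC$ and $AC''$ are independent from $NB$ over $N$. So Proposition \ref{invariant case} applies to the sets $N\subseteq NB$, with $a=A$. It gives $C\Ls_{NAB}C''$, and therefore $C\Ls_{AB}C'$.
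\end{proof}

\begin{cor}\label{nip2 to gb}
Every simple $2$-dependent theory is generically binary.
\end{cor}

\begin{proof}
We use induction on the length of the sequences in Definition \ref{def:gb}, the case of length $2$ being trivial. Let $(A_i)_{i\leq n}$ and $(A'_i)_{i\leq n}$ be $M$-independent sequences of $M$-models with the same types of pairs. By induction we may assume $A'_i=A_i$ for $i<n$. Then $A_n\Ls_{A_i}A'_n$ for each $i<n$. Apply Theorem \ref{stationarity} with $A=A_{<k}$ and $B=A_k$, for $k=1,\ldots,n-1$ in turn. We conclude that $A_n\Ls_{A_{<n}}A'_n$.
\end{proof}

\section{Generically binary theories are treeless}\label{sec:treeless}

In this section we return to trees and complete the characterization. We view $\omega^{\leq\omega}$ as a structure with the tree order $\unlhd$, the meet $\wedge$, the lexicographic order $<_{lex}$, and a predicate for the set $\omega^\omega$ of leaves. Let $J$ be a structure with the same age. A family $(a_\eta)_{\eta\in J}$ is \emph{treetop indiscernible} if the type of $a_{\bar\eta}$ depends only on the quantifier-free type of $\bar\eta$. By \cite[Proposition 3.12]{KRS}, $T$ is \emph{treeless} if and only if, for every treetop indiscernible $(a_\eta)_{\eta\in\omega^{\leq\omega}}$, the lexicographically ordered sequence $(a_\eta)_{\eta\in\omega^\omega}$ is indiscernible over $a_\emptyset$.

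\begin{fact}\label{modeling}
(\cite[Lemma 3.8 and Remark 3.2]{KRS}; see \cite[Section 2]{Ch26} for a correction to the proof.) Let $(a_\eta)_{\eta\in\omega^{\leq\omega}}$ be a family of tuples, and let $J$ have the same age as $\omega^{\leq\omega}$. Then there is a treetop indiscernible $(b_\eta)_{\eta\in J}$ such that every formula true of some $b_{\bar\eta}$ is true of some $a_{\bar\xi}$, where $\bar\xi$ has the same quantifier-free type as $\bar\eta$.
\end{fact}

\begin{thm}\label{gb to treeless}
Every generically binary theory is treeless.
\end{thm}

\begin{proof}
Let $(a_\eta)_{\eta\in\omega^{\leq\omega}}$ be treetop indiscernible. Let $J=(\omega+1)^{\leq\omega+\omega}$, with the sequences of length $\omega+\omega$ as leaves. It has the same age as $\omega^{\leq\omega}$. Let $\nu\in J$ be the sequence of length $\omega$ with constant value $\omega$, and let $W=\{\eta\in J:\nu\unlhd\eta\}$.

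Apply Fact \ref{modeling} in a Skolem expansion to obtain $(b_\eta)_{\eta\in J}$. In the original language, $(b_{\nu^\frown\eta})_{\eta\in\omega^{\leq\omega}}$ has the same type as $(a_\eta)_{\eta\in\omega^{\leq\omega}}$. So it suffices to show that the tuples indexed by the leaves in $W$ form a $b_\nu$-indiscernible sequence in that language.

Let $M$ be the Skolem hull of $\{b_\eta:\eta\in J\setminus W\}$. For $\eta\in W$, let $A_\eta$ be the Skolem hull of $Mb_\eta$, enumerated by the terms with parameters in $M$. We regard these as models of $T$.

\begin{claim}
For every finite $X\subseteq W$, the family $(A_\eta)_{\eta\in X}$ is independent over $M$.
\end{claim}

\begin{proof}[Proof of Claim]
We use induction on $|X|$, and may assume $|X|\geq2$. Let $\mu$ be the meet of $X$, and let $i$ be largest such that some element of $X$ extends $\mu^\frown\langle i\rangle$. Let $Z$ be the set of these elements, and let $Y=X\setminus Z$. Both sets are nonempty. By induction, it is enough to show that $(A_\eta)_{\eta\in Y}\ind^u_M(A_\eta)_{\eta\in Z}$.

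Let $F\subseteq J\setminus W$ be finite. Choose $k<\omega$ so that no element of $F$ extends $\mu^*=\nu|k$. Let $i_0<\dots<i_{r-1}$ list the $i'$ such that some element of $Y$ extends $\mu^\frown\langle i'\rangle$. Form a copy $Y^*$ of $Y$ as follows. If $\mu\in Y$, send it to $\mu^*$. For $j<r$, embed the finite tree generated by the elements of $Y$ above $\mu^\frown\langle i_j\rangle$ into the cone above ${\mu^*}^\frown\langle j\rangle$.

Then $Y^*\subseteq J\setminus W$. Since $Z$ lies above ${\mu^*}^\frown\langle\omega\rangle$, the tuples $Y^*Z$ and $YZ$ have the same quantifier-free type. This remains true over $F$, because both tuples lie in the cone above $\mu^*$ and $F$ is disjoint from that cone. Thus, in the Skolem expansion, $\tp(b_Y/Mb_Z)$ is finitely satisfiable in $M$. Applying Skolem terms gives the required finite satisfiability.
\end{proof}

All pairs $\eta<_{lex}\eta'$ of leaves in $W$ have the same quantifier-free type over $J\setminus W$. So do all pairs $(\nu,\eta)$ with $\eta$ a leaf in $W$. Hence $\tp(A_\eta A_{\eta'}/M)$ and $\tp(A_\nu A_\eta/M)$ do not depend on the leaves chosen. By the claim and generic binarity, $\tp(A_\nu A_{\eta_1}\ldots A_{\eta_n}/M)$ is the same for all leaves $\eta_1<_{lex}\dots<_{lex}\eta_n$ in $W$. This gives the desired indiscernibility over $b_\nu$.
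\end{proof}

The remaining implications are known.

\begin{fact}\label{known}
\leavevmode
\begin{enumerate}
\item Simple theories are NSOP$_3$ \cite{Sh96}. NSOP$_3$ theories are NSOP$_2$ \cite[Theorem 1.1]{Ch26}, and NSOP$_2$ theories are NSOP$_1$ \cite{Mut}.
\item Treeless theories are $2$-dependent, and treeless NSOP$_1$ theories are simple \cite[Proposition 3.21 and Theorem 6.5]{KRS}.
\item Treelessness implies NOP$_2$, which implies NFOP$_2$ \cite[Appendix A]{Han}. NFOP$_2$ implies $2$-dependence \cite[Proposition 2.8]{ACT}.
\end{enumerate}
\end{fact}

\begin{thm}\label{main}
For a complete theory $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is treeless and NSOP$_3$.
\item $T$ is simple and $2$-dependent.
\item $T$ is generically binary.
\end{enumerate}
When these hold, independent $n$-amalgams of models over a model exist and are unique for every $n\geq3$, in the sense of Proposition \ref{amalg}.
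\end{thm}

\begin{proof}
Fact \ref{known}(1) and (2) give (1)$\implies$(2). Corollary \ref{nip2 to gb} is (2)$\implies$(3). Theorem \ref{gb to treeless} and Fact \ref{known}(1) give (3)$\implies$(1). The last assertion is Proposition \ref{amalg}.
\end{proof}

\begin{cor}
For simple theories, treelessness, NOP$_2$, NFOP$_2$ and $2$-dependence are equivalent.
\end{cor}

\begin{proof}
Combine Corollary \ref{nip2 to gb}, Theorem \ref{gb to treeless} and Fact \ref{known}(3).
\end{proof}

\begin{rem}
In Theorem \ref{main}(2), simplicity cannot be weakened to NSOP$_1$. An infinite-dimensional vector space over an algebraically closed field with a non-degenerate alternating form is NSOP$_1$ and not simple (see \cite{CR}), and it is $2$-dependent \cite{CH}.
\end{rem}

\begin{quest}
Let $k\geq3$ and let $T$ be simple and $k$-dependent. Is the type of an independent tuple of models over a model determined by the types of its subtuples of length $k$?
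\end{quest}

\section{GS-independence without treelessness}\label{sec:GS}

GS-independence is symmetric in treeless theories \cite[Corollary 4.8]{KRS}. The proof uses that powers of generically stable partial types are generically stable, which fails in general by an example of Simon \cite[Example 2.12]{Sim}. In this section we show that symmetry itself can fail.

We recall the definitions from \cite{Sim,KRS}. A global partial type $\pi(x)$ is assumed to be consistent and closed under consequence. It is \emph{ind-definable} over $E$ if each set $\{b:\varphi(x,b)\in\pi\}$ is a union of $E$-definable sets; this implies $E$-invariance. Call $(a_k)_{k<\omega}$ a \emph{$\pi$-sequence} over $E$ if $a_k\vDash\pi|_{Ea_{<k}}$ for all $k$. The type $\pi$ is \emph{generically stable} over $E$ if it is ind-definable over $E$ and each formula in $\pi$ holds of all but finitely many terms of each $\pi$-sequence over $E$. Finally, $c\ind^{\GS}_Ed$ means that $d\vDash\pi|_{Ec}$ whenever $\pi$ is generically stable over $E$ and $d\vDash\pi|_E$. If $d\vDash\pi|_E$, then $\pi\cup\tp(d/E)$ is consistent, so there is a $\pi$-sequence over $E$ of realizations of $\tp(d/E)$.

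\subsection{The example}

Consider structures partitioned by unary predicates into \emph{points}, \emph{lines} and \emph{colors}. They have an incidence relation between points and lines, and functions $s,\ell,m$ subject to the following universal axioms:
\begin{enumerate}
\item For a point $x$, the value $s(x)$ is a color, called the color of $x$.
\item For points $x,x'$ of different colors, $\ell(x,x')$ is a line through both.
\item For distinct lines $y,y'$, the value $m(y,y')=m(y',y)$ is a color, and every point on both lines has this color.
\end{enumerate}
In all other cases the functions return their first argument. By (3), two points of different colors lie on exactly one line. No function produces a new point, so these structures are uniformly locally finite.

\begin{lem}
The finite structures satisfying these axioms form a Fra\"iss\'e class.
\end{lem}

\begin{proof}
We amalgamate $A$ and $B$ over a possibly empty substructure $C=A\cap B$. Start with $A\cup B$, with no new incidences.

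Axiom (3) still holds for two lines of $A$. Indeed, if both are in $C$, we use the axiom in $A$ and in $B$, and otherwise all their common points are in $A$. The same goes for two lines of $B$. If $y\in A\setminus C$ and $y'\in B\setminus C$ are lines, their common points are in $C$. These points all have one color, since otherwise $y$ would be a value of $\ell$ on $C$. So the common points of any two distinct lines have a single color.

For each pair of points of different colors that lie on no common line, add a new line through these two points only. This preserves the property just established, and $\ell$ now extends uniquely. Where $m(y,y')$ is not yet defined, let it be the color of the common points of $y$ and $y'$, or a new color if there are no such points.
\end{proof}

Let $T_*$ be the theory of the Fra\"iss\'e limit. It is $\aleph_0$-categorical and eliminates quantifiers. Any small model of the axioms that extends a substructure of $\MM\vDash T_*$ embeds into $\MM$ over that substructure.

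\subsection{Failure of symmetry and transitivity}

\begin{thm}
In $T_*$, let $a$ be a point, $b$ a line through $a$, and $e=s(a)$. Then:
\begin{enumerate}
\item $a\ind^{\GS}_\emptyset b$, but $b\nind^{\GS}_\emptyset a$.
\item $b\ind^{\GS}_\emptyset e$ and $b\ind^{\GS}_ea$, but $b\nind^{\GS}_\emptyset ea$.
\end{enumerate}
Thus GS-independence is neither symmetric nor transitive on the right.
\end{thm}

\begin{proof}
(1) Let $\pi(x)$ be generated by the formulas saying that $x$ is a point, that $s(x)$ differs from every color in $\MM$, and that $x$ lies on no line in $\MM$. It is consistent by the amalgamation above, and it is ind-definable over $\emptyset$. In a $\pi$-sequence $(a_k)_{k<\omega}$, the colors are distinct, and $a_k$ is not on $\ell(a_i,a_j)$ for $i<j<k$. So each color occurs at most once and each line contains at most two terms. Hence $\pi$ is generically stable over $\emptyset$. All points have the same type, so $a\vDash\pi|_\emptyset$. As $a$ lies on $b$, we get $b\nind^{\GS}_\emptyset a$.

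Suppose now that $\lambda(y)$ is generically stable over $\emptyset$, and that $b$ realizes $\lambda|_\emptyset$ but not $\lambda|_a$. Take distinct lines $(b_i)_{i<\omega}$ through $a$. They all realize $\tp(b/a)$, so a single formula of $\lambda$ fails on all of them. Hence they do not form a $\lambda$-sequence. So there are $n$ and $\theta(y,b_{<n})\in\lambda$ with $\vDash\neg\theta(b_n,b_{<n})$. Here $n\geq1$, since $b_0\vDash\lambda|_\emptyset$. The structure generated by $b_{\leq n}$ consists of these $n+1$ lines and the single color $e$.

Let $(d_k)_{k<\omega}$ be a $\lambda$-sequence of lines. The structure it generates has no points. Extend it by new lines $b'_0,\ldots,b'_{n-1}$ and a new color $e'$, letting $m$ take the value $e'$ on every pair of distinct lines that includes a new one. This extension satisfies the axioms, so we may take it inside $\MM$. By quantifier elimination, $b'_{<n}d_k\equiv b_{<n}b_n$ for every $k$. Thus $\theta(y,b'_{<n})$ belongs to $\lambda$, by invariance, and fails on every $d_k$. This contradicts generic stability, so $a\ind^{\GS}_\emptyset b$.

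(2) If $\lambda$ is a global partial type with $e\vDash\lambda|_\emptyset$, then some color realizes $\lambda|_b$. All colors have the same type over $b$, so $e\vDash\lambda|_b$. Hence $b\ind^{\GS}_\emptyset e$.

Next, let $\lambda(x)$ be generically stable over $e$ with $a\vDash\lambda|_e$. Take a $\lambda$-sequence $(a_k)_{k<\omega}$ over $e$ of points of color $e$. The structure it generates has no lines, so there is a line $b'$ through every $a_k$. Then $a_kb'\equiv_eab$ for all $k$. If $\theta(x,b,e)\in\lambda$, then $\theta(x,b',e)\in\lambda$ by invariance, so this formula holds of some $a_k$. Therefore $\vDash\theta(a,b,e)$. This shows $b\ind^{\GS}_ea$.

Finally, $b\nind^{\GS}_\emptyset ea$ follows from (1) and the monotonicity of $\ind^{\GS}$ \cite[Theorem 2.2]{KRS}.
\end{proof}

\end{document}
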